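# A problem of Yang and Zhou on hypergraphs with zero degree Turán density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all $k>\ell\ge3$, the largest uniform Turán density at level $\ell-1$ of a $k$-uniform hypergraph with zero $\ell$-degree Turán density. It is the maximum of an explicit polynomial over a simplex. This problem was posed by Yang and Zhou. In the codegree case the answer is $1/64$ for $k=4$ and $1-(2+o(1))\frac{\log^*k}{k}$ for large $k$, whereas the previous lower bound was $4k^{-k}$.

## 1. Introduction

The Turán density of a $k$-uniform hypergraph ($k$-graph) $F$ is the largest asymptotic edge density of an $F$-free $k$-graph. Erdős [5] proved that it is zero exactly when $F$ is $k$-partite. If the edges of the host are required to be well distributed, many more hypergraphs become unavoidable at every positive density. We compare two requirements of this kind.

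The first, studied by Mubayi and Zhao [15] and by Lo and Markström [13], concerns degrees. Let $\delta_\ell(H)$ be the least number of edges of $H$ containing a set of $\ell$ vertices. The *$\ell$-degree Turán density* of $F$ is
$$\gamma_\ell(F)=\lim_{n\to\infty}\max\left\{\delta_\ell(H)\Big/\tbinom{n-\ell}{k-\ell}:\ H\text{ is an $F$-free $k$-graph on $n$ vertices}\right\}.$$
The case $\ell=k-1$ is called the *codegree* case.

The second goes back to Erdős and Sós [6], and its general form is due to Reiher, Rödl and Schacht [16]. For a $j$-graph $J$, let $\mathcal K_k(J)$ be the set of its cliques on $k$ vertices. An $n$-vertex $k$-graph $H$ is *$(d,\eta,j)$-dense* if
$$|E(H)\cap\mathcal K_k(J)|\ge d\,|\mathcal K_k(J)|-\eta n^k$$
for every $j$-graph $J$ on $V(H)$. The *uniform Turán density at level $j$*, denoted by $\pi_j(F)$, is the supremum of those $d$ for which arbitrarily large $F$-free $(d,\eta,j)$-dense $k$-graphs exist for every $\eta>0$.

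Ding, Lamaison, Liu, Wang and Yang [3] proved that $\gamma_2(F)=0$ implies $\pi_1(F)=0$ for $3$-graphs. Ai, Ding, Liu and Yang [1] conjectured a structural extension. By the characterizations of zero uniform density in [11, 17], their conjecture says that $\gamma_\ell(F)=0$ always implies $\pi_{\ell-1}(F)=0$. Yang and Zhou [19] disproved this for all $k>\ell\ge3$; see [20] for counterexamples with nine edges. They then asked how badly the implication can fail [19, Problem 5.1]:

> For fixed $k>\ell\ge3$, determine the supremum of $\pi_{\ell-1}(F)$ over all $k$-graphs $F$ with $\gamma_\ell(F)=0$.

In the codegree case their examples give the lower bounds $1/256$ for $k=4$ and $4k^{-k}$ for $k\ge5$. We are not aware of an earlier upper bound.

The answer needs some terminology. A *pattern* of $[m]=\{1,\dots,m\}$ is a partition of $[m]$ into intervals, called *blocks*. We write it as the sequence of its block sizes. Its *rank* is $m$ minus the number of blocks, and the pattern of rank zero is *discrete*.

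A *face* is an $\ell$-subset of $[k]$. A pattern $\tau$ of $[k]$ induces a partition of each face $S$, and hence a pattern $\tau|S$ of $[\ell]$. We call $S$ a *base* of $\tau$ if every element outside $S$ is a singleton block of $\tau$. The rank of $\tau|S$ equals that of $\tau$ if $S$ is a base, and is smaller otherwise.

A *colour* is a set of patterns of $[\ell]$ that contains the one-block pattern $(\ell)$. Given a colouring $x$ of the faces, we say that $S$ is *$\tau$-blocked* if $\tau|S\in x(S)$. The colouring is *admissible* if the following holds for every pattern $\tau$ of $[k]$:
$$\text{if some base of $\tau$ is $\tau$-blocked, then some face that is not a base of $\tau$ is $\tau$-blocked.}\tag{1}$$
Every face is a base of the discrete pattern of $[k]$. Hence no colour used by an admissible colouring contains the discrete pattern of $[\ell]$. Define
$$\Lambda(k,\ell)=\max_\mu\ \mathbb P(x\text{ is admissible}),$$
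where the faces are coloured independently according to a distribution $\mu$ on the finite set of colours. This number is the density of the following palette construction, of the kind used in [10, 18].

**Example 1.** Colour the $\ell$-subsets of $[n]$ independently according to an optimal $\mu$. Identify each $k$-subset with $[k]$ in increasing order, and make it an edge if its faces are coloured admissibly.

Our main result shows that this construction is optimal.

**Theorem 2.** *Let $k>\ell\ge3$. Every $k$-graph $F$ with $\gamma_\ell(F)=0$ satisfies $\pi_{\ell-1}(F)\le\Lambda(k,\ell)$, and equality holds for some such $F$.*

We also evaluate the answer. Here $\log^*k$ is the number of times the natural logarithm must be applied to $k$ to reach a number at most $1$.

**Theorem 3.**

1. *$\Lambda(4,3)=1/64$.*
2. *$\Lambda(k,k-1)=1-(2+o(1))\dfrac{\log^*k}{k}$ as $k\to\infty$.*
3. *Let $k\to\infty$ and $3\le\ell=\ell(k)<k$. Then $\Lambda(k,\ell)\to0$ if $\ell\le\log_2k-2\log_2\log_2k$, and $\Lambda(k,\ell)\to1$ if $\ell\ge\log_2k+3\log_2\log_2k$.*

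In particular, a hypergraph can be forced by every positive minimum codegree density and still be absent from uniformly dense hypergraphs that are almost complete.

The proof uses the description of zero degree Turán density by Lin and Zhou [12] and the spreadable random hypergraphs of Li and Liu [11]. An outline is given in Section 3.

## 2. Layered colourings and spreadable hypergraphs

From now on $k>\ell\ge3$ and $s=k-\ell$.

A *layered colouring* of a $k$-graph $F$ consists of a linear order $<$ on $V(F)$, a *layer* $L(v)\in\mathbb N$ and a *role* $\rho(v)\in[s]$ for each vertex $v$, and a colouring $\chi$ of the pairs covered by edges. With edges written as $v_1<\dots<v_k$, the requirements are as follows.

- **(A1)** If $u<v$, then $(L(u),\rho(u))\le(L(v),\rho(v))$ lexicographically.
- **(A2)** In every edge, $L(v_\ell)<L(v_{\ell+1})=\dots=L(v_k)$ and $\rho(v_{\ell+i})=i$ for $i\in[s]$. We call $L(v_k)$ the layer of the edge.
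- **(A3)** Two edges of the same layer have the same values of $L$ and $\rho$ at corresponding vertices, and the same values of $\chi$ at corresponding pairs.
- **(A4)** In every edge, the values $\chi(v_iv_j)$ with $i<j$ and $j>\ell$ are distinct.

**Theorem 4** (Lin and Zhou [12, Theorem 1.5]). *A $k$-graph $F$ has $\gamma_\ell(F)=0$ if and only if it has a layered colouring.*

We next describe the hosts. A random $k$-graph on $\mathbb N$ is *spreadable* if its restrictions to finite sets of equal size have the same distribution after increasing relabelling. It is *shadow independent* if, whenever $E_1,\dots,E_t$ are finite families of $k$-sets and members of different families share fewer than $\ell$ vertices, its restrictions to these families are mutually independent. We call a random $k$-graph with both properties a *model*.

Li and Liu [11] obtain models by hypergraph regularity. We use a limit argument to get the following form of their reduction.

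**Lemma 5.** *If $0\le d<\pi_{\ell-1}(F)$, then there is a model that is almost surely $F$-free and has edge probability at least $d$.*

*Proof.* Take $F$-free $(d,1/n,\ell-1)$-dense $k$-graphs $H_n$ with vertex sets $V_n$, where $|V_n|\to\infty$. We first claim, as in [16], that for arbitrary sets $J_U\subseteq V_n^U$, $U\in\binom{[k]}{\ell-1}$,
$$\sum_{v\in V_n^k}\big(1_{H_n}(v)-d\big)\prod_U1_{J_U}(v_U)\ge-o(|V_n|^k).\tag{2}$$
Partition $V_n$ at random into $k$ labelled parts. Form an $(\ell-1)$-graph $J$ from those tuples of the sets $J_U$ whose coordinate $i$ lies in part $i$ for every $i\in U$. Since $\ell-1\ge2$, every $k$-clique of $J$ meets each part once. A tuple of $k$ distinct vertices respects the partition with probability $k^{-k}$. Averaging the density condition for $J$ therefore gives (2).

Let $\mathbf V$ be an ultraproduct of the sets $V_n$, and let $\mathbf H\subseteq\mathbf V^k$ be the ultraproduct of the sets of ordered edges. Elek and Szegedy [4] proved that there are a measure-preserving map $\varphi=(\varphi_U)_{\emptyset\ne U\subseteq[k]}$ from $\mathbf V^k$, with the Loeb measure, to $[0,1]^{2^k-1}$, and a symmetric measurable set $W\subseteq[0,1]^{2^k-1}$, such that:

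- each $\varphi_U$ is a Loeb measurable function of the coordinates in $U$;
- $\mathbf H=\varphi^{-1}(W)$ up to a null set;
- the homomorphism densities in $W$ are the ultralimits of those in $H_n$.

Let $B$ be a box that restricts only coordinates $U$ with $|U|<\ell$. Up to a null set, $\varphi^{-1}(B)$ is an ultraproduct of sets of the form appearing in (2). Hence $W$ occupies at least a $d$-fraction of $B$. It follows that the conditional probability of $W$, given these coordinates, is at least $d$ almost everywhere.

Now take independent uniform variables $\xi_U\in[0,1]$ for the nonempty finite sets $U\subset\mathbb N$. Make a $k$-set $e$ an edge if $(\xi_U)_{U\subseteq e}\in W$. The result is almost surely $F$-free. Fix typical values of all $\xi_U$ with $|U|<\ell$. The resulting random $k$-graph is almost surely $F$-free, is shadow independent, and has all edge probabilities at least $d$.

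By Ramsey's theorem, for each $m$ there is an infinite set on which the distributions induced by any two subsets of equal size at most $m$ differ by at most $1/m$ in total variation. Relabel this set by $\mathbb N$ and take a subsequential weak limit as $m\to\infty$. The limit is spreadable and retains the other three properties. ∎

Fix a model. By a theorem of Kallenberg [8, Theorem 7.15], we may assume that the indicator of each edge $e$ is
$$G_e=g\big((\zeta_U)_{U\subseteq e}\big).\tag{3}$$
Here $g$ is a fixed measurable function, the $\zeta_U$ are independent uniform variables, and the subsets of $e$ are listed according to their positions in $e$.

For a finite ordered $k$-graph $R$, let $\Phi(R)$ be the probability that all edges of a fixed increasing copy of $R$ are present. By (3), it depends only on the orders induced on the individual edges.

**Lemma 6** (Li and Liu [11, Section 2]). *Suppose that the edges containing a vertex $v$ of an ordered $k$-graph $R$ are partitioned so that edges in different parts share fewer than $\ell$ vertices. Replace $v$ by consecutive copies, one for each part, each lying in the edges of its part only. Then $\Phi(R)$ does not change.*

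The next lemma extends the embedding theorem of [11], in which $R$ is a single edge.

**Lemma 7.** *Let $F$ and $R$ be ordered $k$-graphs with $\Phi(R)>0$. Suppose that every edge $e$ of $F$ has an increasing bijection $\psi_e$ onto an edge of $R$, and that $\psi_e$ and $\psi_{e'}$ agree on $e\cap e'$ whenever $|e\cap e'|\ge\ell$. Then $\Phi(F)>0$.*

*Proof.* Split each vertex $v$ of $F$ in turn according to the value of $\psi_e(v)$. Splitting does not enlarge intersections of edges, so Lemma 6 applies at every step. The result is a subgraph of a blow-up of $R$, with the orders of the edges inherited from $R$.

It remains to see that cloning a vertex $w$ keeps $\Phi$ positive. Let $I$ be the indicator that all edges avoiding $w$ are present. Let $a$ be the conditional probability that all edges containing $w$ are present, given the variables $\zeta_U$ with $w\notin U$. Cloning changes $\Phi$ from $\mathbb E[Ia]$ to $\mathbb E[Ia^2]\ge\mathbb E[Ia]^2$. ∎

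A *rooted* $k$-graph is an ordered $k$-graph $R$ with a distinguished $\ell$-set, its *root*. To *attach* $R$ to an ordered $\ell$-set $X$ means to identify the root with $X$ increasingly and to use new vertices for the rest of $R$. Let $h_R(X)$ be the conditional probability that all attached edges are present, given $(\zeta_U)_{U\subseteq X}$.

If $R_1,\dots,R_t$ are attached to $\ell$-sets $X_1,\dots,X_t$ of an ordered $k$-graph $A$, then their orders have a common extension. By (3), the resulting $k$-graph $A'$ satisfies
$$\Phi(A')=\mathbb E\Big[\prod_{e\in E(A)}G_e\prod_{i=1}^th_{R_i}(X_i)\Big].\tag{4}$$

**Lemma 8.** *The random vectors $(h_R(X))_R$, where $X$ ranges over the faces, are independent and identically distributed.*

*Proof.* They are identically distributed by definition. By (4), each joint moment equals $\Phi(A')$, where $A'$ is obtained by attaching rooted $k$-graphs to the faces of the edgeless $k$-graph on $[k]$. Pieces attached to different faces share fewer than $\ell$ vertices. By shadow independence, the moment factorizes over the faces. The variables are bounded, so this implies independence. ∎

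## 3. Plan of the proof

Theorem 2 is proved in Section 4, in three steps.

- **Step 1.** We construct a $k$-graph with a layered colouring that is not contained in Example 1. In each of its orderings, some $\ell$-set is extended repeatedly by vertices that never fall between its elements. Condition (1) then produces an impossible chain of patterns of decreasing rank.
- **Step 2.** In an arbitrary model, we colour each $\ell$-set by the set of patterns for which it cannot be extended indefinitely. If the edge probability exceeds $\Lambda(k,\ell)$, we deduce that indefinite extension is possible for every pattern.
- **Step 3.** We use these extensions to reorder the layers of any $F$ with $\gamma_\ell(F)=0$ so that Lemma 7 applies.

Section 5 contains the proof of Theorem 3, and Section 6 lists some open questions.

## 4. Proof of Theorem 2

### 4.1. Constructing an extremal hypergraph

Let $D_0$ consist of $\ell$ vertices, called the root. Obtain $D_{j+1}$ from $D_j$ by adding, for every $\ell$-set $Y\subseteq V(D_j)$, a new set $N$ of $s$ vertices and the edge $Y\cup N$. Put $D=D_\ell$, and let $q$ be the number of non-root vertices of $D$.

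Take an ordered set $A$ of size $\ell(q+1)$. For every partition $\mathcal P$ of $A$ into $\ell$-sets, take a new copy $Z_{\mathcal P}$ of the set of non-root vertices of $D$. For every $X\in\mathcal P$, add the copy of $D$ whose root is identified increasingly with $X$ and whose other vertices are their copies in $Z_{\mathcal P}$. Call the resulting $k$-graph $F^*$. Sharing new vertices between separated sets is an idea from the construction of Yang and Zhou [19].

**Lemma 9.** *We have $\gamma_\ell(F^*)=0$ and $\pi_{\ell-1}(F^*)\ge\Lambda(k,\ell)$.*

*Proof.* Put $A$ in the first layer, with role $1$. For each $\mathcal P$, give each set $N\subseteq Z_{\mathcal P}$ its own layer, in order of creation, with roles $1,\dots,s$. Order the vertices by layer and role, keeping the order of $A$.

Let $\chi=0$ on pairs inside $A$, and give every pair outside $A$ its own colour. For $a\in A$ and $z\in Z_{\mathcal P}$, put $\chi(az)=(i,z)$ if $a$ is the $i$th element of its part of $\mathcal P$. All edges of one layer are copies of the same edge of $D$, and (A1)–(A4) hold. So $\gamma_\ell(F^*)=0$ by Theorem 4.

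Let $H$ be the random $k$-graph from Example 1. Changing the colour of one $\ell$-set affects at most $n^{k-\ell}$ edges. By the bounded differences inequality [14], a fixed $(\ell-1)$-graph $J$ violates the $(\Lambda(k,\ell),\eta,\ell-1)$-density condition with probability at most $\exp(-2\eta^2n^\ell)$. There are at most $2^{n^{\ell-1}}$ choices of $J$, so the condition holds with high probability.

Suppose that $H$ contains $F^*$. Let $\mathcal P$ be the partition of $A$ into $\ell$-sets that are consecutive within $A$ in the order of $H$. Its $q+1$ parts span disjoint intervals, and one of these contains no vertex of $Z_{\mathcal P}$. We obtain a copy of $D$ in $H$ whose root is an interval of $V(D)$.

Give each subset of $V(D)$ the pattern in which its root vertices form one block and its other vertices are singletons. Call an $\ell$-set *marked* if its colour contains its pattern. The root is marked, because every colour contains $(\ell)$.

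Suppose that $Y\subseteq V(D_j)$ is marked and $j<\ell$. Then $Y$ is a blocked base for the pattern of its edge $Y\cup N$ in $D_{j+1}$. By (1), this edge contains a marked $\ell$-set whose pattern has smaller rank than that of $Y$. Starting from the root, whose pattern has rank $\ell-1$, we can repeat this $\ell$ times. This yields a negative rank, so $H$ is $F^*$-free. ∎

### 4.2. Colouring the faces of a model

For a pattern $\sigma$ of $[\ell]$, we define families $\mathcal T_t(\sigma)$ of rooted $k$-graphs recursively. The only member of $\mathcal T_0(\sigma)$ is a root with no edges. A member of $\mathcal T_{t+1}(\sigma)$ is obtained as follows.

1. Choose a pattern $\tau$ of $[k]$ and a base $B$ of $\tau$ with $\tau|B=\sigma$.
2. Take $[k]$ as the *first edge* and $B$ as the root.
3. Attach a member of $\mathcal T_t(\tau|S)$ to every face $S\ne B$.

If $\sigma'$ refines $\sigma$, then $\mathcal T_t(\sigma)\subseteq\mathcal T_t(\sigma')$. Indeed, splitting the blocks of $\tau$ inside $B$ according to $\sigma'$ keeps $B$ a base and refines every $\tau|S$, so the inclusion follows by induction on $t$.

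**Lemma 10.** *Suppose that a model has edge probability greater than $\Lambda(k,\ell)$. Then, for all $\sigma$ and $t$, some $R\in\mathcal T_t(\sigma)$ has $\Phi(R)>0$.*

*Proof.* Call a face $X$ *$(\sigma,t)$-good* if $h_R(X)>0$ for some $R\in\mathcal T_t(\sigma)$. Call it *$\sigma$-good* if it is $(\sigma,t)$-good for all $t$.

Suppose first that a face is $(\ell)$-good with positive probability. Then for every $t$ some $R\in\mathcal T_t((\ell))$ has $\Phi(R)=\mathbb E\,h_R(X)>0$. Every $\sigma$ refines $(\ell)$, so we are done.

Otherwise, put
$$x(X)=\{\sigma:\ X\text{ is not $\sigma$-good}\}.$$
Almost surely this is a colour. By Lemma 8, the colours of the faces are independent and identically distributed. We show that, almost surely, $x$ is admissible whenever $[k]$ is an edge. This bounds the edge probability by $\Lambda(k,\ell)$, contrary to the assumption.

Let $B$ be a base of $\tau$, and let $R\in\mathcal T_{t+1}(\tau|B)$ be built from rooted $k$-graphs $R_S\in\mathcal T_t(\tau|S)$. Then
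$$h_R(B)=\mathbb E\Big[G_{[k]}\prod_{S\ne B}h_{R_S}(S)\ \Big|\ (\zeta_U)_{U\subseteq B}\Big].$$
A nonnegative random variable vanishes almost surely where its conditional expectation does, and there are only countably many choices of $R$. Thus the following implication holds almost surely, for all $\tau$, $B$ and $t$: if $[k]$ is an edge and every face $S\ne B$ is $(\tau|S,t)$-good, then $B$ is $(\tau|B,t+1)$-good.

Now suppose that $[k]$ is an edge and that no face other than a base of $\tau$ is $\tau$-blocked. By induction on $t$, applied to all bases simultaneously, every base $B$ is $(\tau|B,t)$-good for every $t$. So no base is $\tau$-blocked, which is (1). ∎

### 4.3. Embedding the layers

Suppose that $\gamma_\ell(F)=0$ and $\pi_{\ell-1}(F)>\Lambda(k,\ell)$. By Lemma 5, there is an almost surely $F$-free model to which Lemma 10 applies. By Theorem 4, $F$ has a layered colouring, say with layers $1,\dots,m$. We will find an order of $F$ for which $\Phi(F)>0$.

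A *class* is a nonempty set of all vertices with a given layer and role. The *type* of an $\ell$-subset of an edge records, in the order $<$, the classes of its vertices and the values of $\chi$ on its pairs. The first $\ell$ vertices of an edge form its *bottom*, and its other $\ell$-subsets are called *upper*.

By (A3), all edges of one layer have the same type at each face. By (A4), different upper subsets of an edge have different types, since the pairs containing the last vertex of such a subset identify all its positions. An upper subset of an edge of layer $h$ contains a vertex of layer $h$. Its type therefore differs from that of the bottom and from all types occurring in edges of earlier layers.

We process the layers in increasing order. After layer $h$ we will have:

- a linear order $\prec$ on the classes in layers at most $h$;
- an ordered $k$-graph $R^*$ with $\Phi(R^*)>0$;
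- for every type $\alpha$ occurring in an edge of layer at most $h$, an $\ell$-set $X_\alpha$ that is the root of a subgraph of $R^*$ belonging to $\mathcal T_t(\sigma_\alpha)$ for some $t\ge m-h$.

Here $\sigma_\alpha$ is the pattern whose blocks are the classes occurring in $\alpha$, with their multiplicities, listed in the order $\prec$. Initially $R^*$ is empty.

If layer $h$ has no edges, insert its classes into $\prec$ arbitrarily. Otherwise, let $\alpha$ be the type of the bottoms of its edges. All classes of $\alpha$ are already ordered. If $X_\alpha$ has not been defined, add to $R^*$ a disjoint copy of some $R\in\mathcal T_m(\sigma_\alpha)$ with $\Phi(R)>0$, and let $X_\alpha$ be its root. Such an $R$ exists by Lemma 10, and $\Phi(R^*)$ stays positive by shadow independence.

In either case, $X_\alpha$ is the root of a member of $\mathcal T_t(\sigma_\alpha)$ with $t\ge m-h+1$. Let $f_h$ be its first edge, and let $\tau$ and $B$ be the pattern and the base used to construct it.

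The positions outside $B$ are singleton blocks of $\tau$, and $\tau|B=\sigma_\alpha$. We can therefore insert the $s$ classes of layer $h$ into $\prec$ so that, in every edge of layer $h$, the bottom occupies the positions $B$ and the classes form the pattern $\tau$. Here and below, vertices within a class keep their order $<$.

For each upper type $\beta$ of layer $h$, let $S$ be the set of positions that it now occupies, and let $X_\beta$ be the face $S$ of $f_h$. These types are distinct and new, so the assignment is well defined. Moreover, $X_\beta$ is the root of a member of $\mathcal T_{t-1}(\tau|S)$, and $\tau|S=\sigma_\beta$. This completes the step.

Finally, order $V(F)$ by $\prec$ between classes and by $<$ within classes. For an edge $e$ of layer $h$, let $\psi_e$ be the increasing bijection from $e$ to $f_h$. It maps each $\ell$-subset of type $\alpha$ increasingly onto $X_\alpha$. Hence $\psi_e$ and $\psi_{e'}$ agree on every common $\ell$-subset of $e$ and $e'$. Lemma 7 gives $\Phi(F)>0$, although the model is almost surely $F$-free.

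This contradiction proves the upper bound. Together with Lemma 9, it proves Theorem 2. ∎

## 5. Proof of Theorem 3

### 5.1. Evaluating the smallest case

Let $(k,\ell)=(4,3)$ and let $x$ be admissible. No colour contains $(1,1,1)$. Applying (1) to the patterns $(2,1,1)$, $(1,2,1)$ and $(1,1,2)$ shows that $(2,1)$ can belong only to $x(134)$, and that $(1,2)$ can belong only to $x(124)$. The patterns $(3,1)$ and $(1,3)$ force both memberships, and the patterns $(2,2)$ and $(4)$ have no bases.

So there is exactly one admissible colouring:
$$x(123)=x(234)=\{(3)\},\qquad x(134)=\{(3),(2,1)\},\qquad x(124)=\{(3),(1,2)\}.$$
Hence $\Lambda(4,3)=\max\{a^2bc:\ a,b,c\ge0,\ a+b+c=1\}=1/64$.

### 5.2. Estimating the codegree case

Let $\ell=k-1$, and write $x_j$ for the colour of $[k]\setminus\{j\}$. For $a+b\le k-2$, put
$$\sigma(a,b)=(1^a,\,k-1-a-b,\,1^b),\qquad\tau(a,b)=(1^a,\,k-a-b,\,1^b),$$
where $1^a$ stands for $a$ singleton blocks. The restriction of $\tau(a,b)$ to $[k]\setminus\{j\}$ is $\sigma(a-1,b)$ if $j\le a$, and $\sigma(a,b-1)$ if $j>k-b$. These faces are the bases. For every other $j$ the restriction is $\sigma(a,b)$.

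**The lower bound.** Let $2m\le k-3$. For $0\le i\le m$, the colour of *level $i$* is $\{\sigma(a,b):0\le a,b\le i\}$. Consider a colouring by these colours, and let $h$ be its largest level. We claim that it is admissible if level $h$ occurs at none of the first $h+1$ and none of the last $h+1$ positions.

Suppose that the base $[k]\setminus\{j\}$ of $\tau$ is $\tau$-blocked. Then $\tau$ has exactly one non-singleton block, so $\tau=\tau(a,b)$. By symmetry, assume that $j\le a$. The level $i$ of $x_j$ satisfies $i\ge a-1$ and $i\ge b$. Thus $j\le h+1$, which gives $i<h$ and hence $a,b\le h$. Any position $j'$ of level $h$ satisfies $a<j'\le k-b$ and $\sigma(a,b)\in x_{j'}$. This verifies (1) and proves the claim.

Choose $y_1>\dots>y_m>y_{m+1}=0$. Let the level of a random colour be at least $i$ with probability $y_i/(k-1)$. Summing over the largest level and over its forbidden positions gives
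$$1-\Lambda(k,k-1)\le e^{-y_1}+\frac{2m+2}{k-1}\sum_{h=1}^m(y_h-y_{h+1})e^{-y_{h+1}}.\tag{5}$$

Fix $0<\delta<1$. Put $y_1=\ln k$, and let $y_{h+1}=2\ln y_h$ as long as $y_h>16/\delta$. After that, let $y_{h+1}=\max(y_h-\delta,0)$ until zero is reached.

In the first phase, the $h$th summand in (5) is at most $1/y_h$, and $y_{h+1}\le y_h/2$. This phase therefore contributes at most $\delta$. The second phase contributes at most $e^\delta\int_0^\infty e^{-y}\,dy=e^\delta$.

If $16<y_h\le4z$, then $2\ln y_h\le4\ln z$. By induction, during the first phase $y_h$ is at most four times the $h$-fold logarithm of $k$. Consequently $m\le\log^*k+O_\delta(1)$. Since $\delta$ is arbitrary, (5) gives
$$1-\Lambda(k,k-1)\le(2+o(1))\frac{\log^*k}{k}.$$

**The upper bound.** For a colour $c$, define
$$u(c)=\max\{a:\sigma(a,0)\in c\},\qquad v(c)=\max\{b:\sigma(0,b)\in c\}.$$
Let $x$ be admissible and put $h=\max_ju(x_j)$. Since $\sigma(k-2,0)$ is discrete, $h\le k-3$. No colour of $x$ contains $\sigma(h+1,0)$, so (1) for $\tau(h+1,0)$ shows that
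$$u(x_j)<h\quad\text{for all }j\le h+1.\tag{6}$$
The mirror statement holds for $v$.

Fix a distribution of colours, and let $f$ be the probability that $x$ is not admissible. Put $K=2\log^*k$. We may assume that $f\le K/k$. Let $w_i=k\,\mathbb P(u(c)\ge i)$ and $y_i=\max(w_i,K)$.

If $u(x_1)=i$ and $u(x_j)\le i$ for all $j$, then (6) fails. Therefore
$$(w_i-w_{i+1})(1-w_{i+1}/k)^{k-1}\le K.$$
If $w_{i+1}\le k/2$, this gives $w_i\le y_{i+1}+Ke^{2y_{i+1}}\le e^{3y_{i+1}}$. If $w_{i+1}>k/2$, the same final bound follows from $w_i\le k$. Hence $6y_i\le e^{6y_{i+1}}$.

Since $y_0=k$, the choice $m=\log^*k-\log^*(6K)-1$ gives $\log^*(6y_m)>\log^*(6K)$, and so $w_m>K$. It follows that $\max_ju(x_j)\ge m$ with probability at least $1-e^{-K}$. The same holds for $v$.

Generate $x$ by first sampling $k$ colours and then placing them in a uniformly random order. Suppose that both maxima are at least $m$. Fix a sample maximizing $u$ and a sample maximizing $v$, possibly the same one. By (6), $x$ is not admissible if the former lands in the first $m$ positions or the latter lands in the last $m$ positions. Thus
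$$f\ge(1-2e^{-K})\left(\frac{2m}{k}-\frac{m^2}{k(k-1)}\right)=(2-o(1))\frac{\log^*k}{k}.$$

### 5.3. Locating the transition

**Small $\ell$.** Put $\theta=\sqrt{k/(\ell2^\ell)}$. We prove that $\Lambda(k,\ell)\le6/\theta$, which implies the first assertion of part 3. We may assume that $\theta>6$.

Fix a distribution of colours, and let $p_\sigma$ be the probability that a colour contains $\sigma$. If $\sigma$ has rank $t$, there are exactly $N_t=\binom{k-t}{\ell-t}$ pairs $(\tau,B)$ such that $B$ is a base of $\tau$ and $\tau|B=\sigma$. Their faces $B$ are distinct.

Choose $\sigma$ of the smallest positive rank $t$ subject to $\nu:=p_\sigma N_t\ge\theta$. This is possible because the pattern $(\ell)$ gives $\nu=k-\ell+1\ge\theta$.

Fix one of the corresponding pairs $(\tau,B)$, and let $Z\subseteq B$ be the union of the non-singleton blocks of $\tau$. Consider a face $S$ that is not a base and for which $\tau|S$ has rank $t'\ge1$. Then $t'<t$, so $S$ is $\tau$-blocked with probability less than $\theta/N_{t'}$.

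The set $Q=S\cap Z$ determines $t'$ and has at least $t'+1$ elements. The number of faces with a given $Q$ is therefore at most
$$\binom{k-t'-1}{\ell-t'-1}\le\frac\ell k\,N_{t'}.$$
There are at most $2^\ell$ choices of $Q$. So some such face is $\tau$-blocked with probability at most $2^\ell\theta\ell/k=1/\theta$, and this event is independent of $x(B)$.

Let $X$ count the pairs $(\tau,B)$ with $\sigma\in x(B)$. Let $Y$ count those for which, in addition, the event just described occurs. Then $X$ is binomial with mean $\nu$, and $\mathbb EY\le\nu/\theta$. In an admissible colouring no colour contains the discrete pattern, so (1) gives $X=Y$. By the inequalities of Chebyshev and Markov,
$$\mathbb P(x\text{ is admissible})\le\mathbb P(X\le\nu/2)+\mathbb P(Y\ge\nu/2)\le\frac4\nu+\frac2\theta\le\frac6\theta.$$

**Large $\ell$.** Let $1\le r\le\min(s,\ell-2)$. We use two colours. The *common* colour is $\{(\ell)\}$, and the *rare* colour consists of all patterns with a block of size at least $\ell-r$. A colouring is admissible if the following two conditions hold.

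- No face containing $\ell-r$ consecutive integers is rare.
- For each of the $s+1$ intervals $I\subseteq[k]$ of length $\ell$, some face $S$ with $|S\cap I|=\ell-r$ is rare.

Indeed, by the first condition, a blocked base must be common, so it is a single block $I$ of $\tau$. The second condition then supplies a blocked face that is not a base.

The first condition concerns at most $M=(s+r+1)\binom{s+r}r$ faces. The second concerns $M'=\binom\ell r\binom sr$ faces for each $I$. Use the rare colour with probability $\min(1,2\ln k/M')$. A union bound gives
$$1-\Lambda(k,\ell)\le\frac{2M\ln k}{M'}+\frac1k,\qquad\frac M{M'}\le\frac{s+r+1}{\binom\ell r}\exp\Big(\frac{r^2}{s-r+1}\Big).$$

If $\log_2k+3\log_2\log_2k\le\ell\le k^{2/5}$, take $r=\lfloor\ell/2\rfloor$. Then $M/M'=O(k\ell/2^\ell)=O((\log k)^{-2})$. If $\ell>k^{2/5}$, take $r=\min(3,s)$. Then $M/M'=O(k^{-1/5})$. In both cases $\Lambda(k,\ell)\to1$, which completes the proof of Theorem 3. ∎

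## 6. Concluding remarks and open questions

Theorem 2 shows that the supremum in the problem of Yang and Zhou is attained. It is also a computable algebraic number, being the maximum of an integer polynomial over a simplex. The definition of $\Lambda(k,\ell)$ makes sense for $\ell=2$ and gives zero, in agreement with [1, 3].

Yang and Zhou ask more generally which values $\pi_{\ell-1}(F)$ takes when $\gamma_\ell(F)=0$. We have determined only the largest one. For $(k,\ell)=(4,3)$, the smallest positive value is $1/256$ by [19] and the largest is $1/64$, but we do not know which values in between occur.

The answer may change if the degree Turán density is only required to be small. Answering a question stated in [7], the authors of [3] constructed $3$-graphs with arbitrarily small codegree Turán density and uniform Turán density at least $4/27$. For comparison, the tetrahedron has uniform Turán density $1/2$ [2, 9]. The corresponding problem in higher uniformity is the following.

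**Question 11.** Let $\beta_k$ be the limit, as $\varepsilon\to0$, of the supremum of $\pi_{k-2}(F)$ over all $k$-graphs $F$ with $\gamma_{k-1}(F)\le\varepsilon$. Is it true that $\beta_k=1-(1+o(1))\frac{\log^*k}{k}$?
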